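\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[A unique invariant mean in ZFC]{A Locally Finite Group of Measure
Preserving Transformations with a Unique Invariant Mean in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Definitions}

A group of measure preserving transformations of a probability space
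$(X,\mu)$ leaves the integral invariant, and it is an old problem to decide
when the integral is the only mean on $L^\infty(X,\mu)$ with this property.
For the rotations of a sphere of dimension at least two it is, by work of
Rosenblatt \cite{Ro}, Margulis \cite{Ma}, Sullivan \cite{Su} and Drinfeld
\cite{Dr}. The proofs rely on strong failures of amenability, and the
classical results about amenable groups point the other way. Granirer
\cite{Gr} and Rudin \cite{Ru} showed that an infinite compact group which is
amenable as a discrete group has translation invariant means other than the
Haar integral. Del Junco and Rosenblatt \cite{dJR} showed that a
\emph{countable} amenable group of measure preserving transformations of a
nonatomic probability space always has more than one invariant mean.

The question of whether an amenable group can ever single out a mean goes
back to Rosenblatt and, for actions on infinite sets, to Rosenblatt and
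Talagrand \cite{RT}; see \cite{Fo}. For actions on sets, Krasa \cite{Kr}
excluded solvable groups, while Yang \cite{Ya} obtained an example on the
integers from the Continuum Hypothesis. Foreman \cite{Fo} showed that the
existence of a locally finite group of permutations of the integers with a
unique invariant mean is independent of ZFC: it follows from Martin's Axiom
and fails in the Cohen model. Kalajdzievski and Stepr\=ans \cite{KS} have
extended the negative half to further classes of amenable groups. For
nonatomic probability spaces the closest earlier result is also Foreman's
\cite{Fo}, who used the Continuum Hypothesis to construct a locally finite
group of measure preserving transformations of the unit interval with a
unique invariant mean.

It will be shown here that the question for nonatomic probability spaces has
a positive answer in ZFC. The main result, Theorem~\ref{t:main}, is that
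\begin{quote}
\emph{for every cardinal $\kappa$ with $\aleph_1\le\kappa\le 2^{\aleph_0}$
there is a locally finite, and hence amenable, group of measure preserving
transformations of $\{0,1\}^\kappa$ whose only invariant mean on $L^\infty$
is the integral.}
\end{quote}
So the theorem of del Junco and Rosenblatt fails for uncountable groups in
every model of set theory, including the Cohen model, where no locally finite
example exists on the integers. The argument needs a nonseparable measure
algebra. It does not decide whether ZFC provides an example on the unit
interval itself.

\begin{definition}
A \emph{transformation} of a probability space $(X,\mu)$ is a bimeasurable
bijection of $X$ preserving $\mu$. A \emph{mean} is a positive linear
functional $\nu$ on $L^\infty(X,\mu)$ with $\nu(1)=1$. Means are identified
with the finitely additive probability measures on the measurable sets which
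vanish on the null sets. A mean is \emph{invariant} under a group $G$ of
transformations if $\nu(gB)=\nu(B)$ for all $g\in G$ and all measurable $B$.
\end{definition}

\begin{notation}
Finite sets carry the uniform measure, and products carry the product
$\sigma$-algebra and the product measure. In particular, a measurable subset
of $\{0,1\}^\kappa$ depends on countably many coordinates. An
\emph{involution} is a permutation whose square is the identity. The first
$j$ terms of a sequence $x$ are denoted by $x\res j$, which is the empty
sequence if $j\le 0$.
\end{notation}

\begin{notation}\label{n:var}
Let $\V_n$ be the variety of all groups satisfying the laws of the finite
symmetric group $\Sym(n)$. It is closed under subgroups, quotients and
products, so it contains every permutation group all of whose orbits have at
most $n$ elements. Its free group on $r$ generators embeds in the product of
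$(n!)^r$ copies of $\Sym(n)$. Hence an $r$-generator group in $\V_n$ is
finite, of order bounded in terms of $r$ and $n$.
\end{notation}

The integral is the only invariant mean of an ergodic group which can move
enough sets of small measure off themselves. The difficulty is to do this for
continuum many sets while keeping every finitely generated subgroup finite.
Instead of being treated one at a time, all the small sets of a given space
will be moved by a single rule in a larger space. Section~2 describes the
rule. Section~3 contains the main estimate, a bound on the orbits of any
finite number of the resulting involutions. In Section~4 the enlargement is
repeated $\omega_1$ times and the theorem is proved. Some questions are
collected in Section~5.

Two familiar devices appear in Section~2. The recursive classification of
blocks is of the kind used by G\'acs \cite{Ga} to organize sparse errors, and
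keeping a record of erased data in order to make a map injective is a
standard device of reversible computation \cite{Be}.

\section{Moving a sparse set off itself}

Throughout this section and the next, fix a sequence $(C_j)_{j\in\omega}$ of
nonempty finite sets. The elements of $C_j$ are the \emph{colours} of level
$j$. Let $W_j$ be the set of all sequences of distinct elements of $C_j$,
including the empty sequence.

The idea is as follows. A point of a sparse set $S$ will be moved to a point
outside $S$ within a finite block, and the size of the block needed is
measured by a rank. When several sets are being moved, the target of one move
may be the source of another, and long chains of such moves must be
prevented. Points of high rank are so rare that a move from one of them can
put an auxiliary memory into a very unusual state. While that state lasts,
all moves of moderately high rank take place in the same large block. These
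moves use a table in the memory to agree on a target which has low rank for
all the sets taking part, and this ends the chain.

\begin{definition}\label{d:data}
Define integers $N_j$ for $j\ge1$, and reals $q_j$ and finite sets
$P_j,I_j,T_j,E_j,\Sigma_j$ for $j\ge 0$, as follows.
\begin{enumerate}
\item $P_j=\prod_{1\le i\le j}\Z/N_i\Z$. The sets $P_0$ and $P_{-1}$ have one
element.
\item $I_j=\{0,1\}\times\{1,\dots,|P_{j+1}|/4\}$.
\item $T_j$ is the set of families $(\varphi_\sigma)_{\sigma\in W_j}$ of
functions $\varphi_\sigma:\mathcal P(P_{j+1})^{|\sigma|}\to I_j$. These
functions are called \emph{tables}, and the value of a table at
$(\emptyset,\dots,\emptyset)$ is its \emph{root entry}. The table of the
empty sequence has just one entry, its root entry. Fix some $0_j\in T_j$.
\item $E_j=C_j\times P_{j-1}\times\{0,1\}^{W_j}\times\prod_{i<j}\Sigma_i
\times\prod_{i<j-1}T_i$. The first coordinate of an element of $E_j$ is its
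\emph{colour}.
\item $\Sigma_j$ is the set of words of length at most $j+1$ in the alphabet
$E_j$, including the empty word $\emptyset$.
\item $q_j=2^{-j-4}/|\Sigma_j|$.
\item For $j\ge1$, $N_j$ is the least multiple of $4$ with
$N_j\ge 1/(q_{j-1}q_j)$.
\end{enumerate}
This is a legitimate recursion: once $P_{j-1}$ is known, the objects
$T_{j-2}$, $E_j$, $\Sigma_j$, $q_j$, $N_j$ and $P_j$ are determined in that
order. Put
\[
\Omega=\prod_{j\ge1}\Z/N_j\Z,\qquad A=\bigoplus_{j\ge1}\Z/N_j\Z,\qquad
M=\prod_{j\ge 0}(\Sigma_j\times T_j).
\]
\end{definition}

\begin{definition}
The nonempty subset of $P_0$ is \emph{heavy}. A subset of
$P_{j+1}=P_j\times\Z/N_{j+1}\Z$ is \emph{heavy} if more than $2q_jN_{j+1}$ of
its $N_{j+1}$ sections are heavy subsets of $P_j$. All other sets are
\emph{light}.

The \emph{$j$-block} of $x\in\Omega$ is the set $[x]_j$ of points which agree
with $x$ after the first $j$ coordinates. It is identified with $P_j$ by the
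map $y\mapsto y\res j$. If $S$ is a subset of a coset $O$ of $A$ in $\Omega$
and $x\in O$, then the \emph{rank} $\rk_S(x)$ is the supremum of those $j$
for which $S\cap[x]_j$ is heavy, or $-1$ if there are none. The set $S$ is
\emph{sparse} if all ranks are finite. For $U\subseteq P_{j+1}$ and
$u\in P_{j+1}$, the rank $\rk_U(u)$ is defined in the same way from the
blocks contained in $P_{j+1}$.
\end{definition}

Any two points of $O$ have the same $j$-block for large $j$, so $S$ is sparse
as soon as one rank is finite. Every point of $S$ has rank at least $0$, and
\begin{equation}\label{e:rank}
\text{if $\rk_S(x)\ge i\ge0$ and $y\in[x]_i$, then $\rk_S(y)=\rk_S(x)$.}
\end{equation}
If $\rk_S(x)\le j$, then $U=S\cap[x]_{j+1}$ is light and $\rk_S$ agrees with
$\rk_U$ throughout $[x]_{j+1}$.

\begin{lemma}\label{l:random}
If the points of $O$ are put into $S$ independently, each with the same
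probability $q\le q_0$, then $S$ is almost surely sparse.
\end{lemma}

\begin{proof}
The trace of $S$ on a given $j$-block is heavy with probability at most
$q_j$. This is clear for $j=0$. If it holds for $j$, then the number of heavy
sections of the trace on a $(j+1)$-block has mean and variance at most
$q_jN_{j+1}$. By Chebyshev's inequality it exceeds $2q_jN_{j+1}$ with
probability at most $1/(q_jN_{j+1})\le q_{j+1}$. Now apply the
Borel--Cantelli lemma to the blocks of one point.
\end{proof}

\begin{lemma}\label{l:room}
Let $j\ge0$.
\begin{enumerate}
\item For every light $U\subseteq P_{j+1}$ there are injections
\[
z_U:I_j\to P_{j+1}\setminus U,\qquad \iota_U:U\to I_j,\qquad
\iota'_U:\{u:\rk_U(u)=j\}\times\Sigma_j\to I_j .
\]
\item For every sequence $\theta=(U_1,\dots,U_r)$ of light subsets of
$P_{j+1}$ with $r\ge1$ there is a permutation $\rho_\theta$ of $I_j$ such
that, whenever the first coordinate of $\xi\in I_j$ is $0$,
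\[
\rk_{U_l}\bigl(z_{U_r}(\rho_\theta(\xi))\bigr)<r\qquad(1\le l\le r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|P_{j+1}|$, so that $|I_j|=n/2$. A point of rank $i\ge0$ lies in an
$i$-block on which $U$ is heavy, inside an $(i+1)$-block on which $U$ is
light. Hence at most $2q_in$ points have rank $i$, and at most $2^{-r-2}n$
points have rank $r$ or more. In particular $|U|\le n/4$. Since also
$2q_jn|\Sigma_j|\le n/8$, the first assertion follows.

For the second, at most $r2^{-r-2}n\le n/8$ elements of $I_j$ are sent by
$z_{U_r}$ to a point which has rank $r$ or more for some $U_l$. So the $n/4$
elements with first coordinate $0$ can be mapped injectively into the
remaining ones.
\end{proof}

Fix such maps, and let $\rho_\theta$ be the identity if some term of $\theta$
is heavy.

\begin{definition}\label{d:live}
Let $m=(w_j,\Phi_j)_{j\ge0}\in M$. The level $j$ is \emph{live} at $m$ if the
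length $t$ of $w_j$ satisfies $0<t<j$ and $w_i=\emptyset$ whenever
$t\le i<j$. In this case $j$ is said to \emph{cover} the integers in $[t,j]$.
If $j'<j$ is also live then $j'<t$, so no integer is covered twice.

Let $S\subseteq O$ be sparse and $x\in S$. If $\rk_S(x)$ is covered by a live
level $j$, then the move from $(x,m)$ has \emph{level} $j$ and is
\emph{continuing}. Otherwise it has level $\rk_S(x)$ and is \emph{initial}.
Thus a move of level $j$ is continuing exactly when $j$ is live.
\end{definition}

\begin{definition}\label{d:match}
Let $\sigma=(c_1,\dots,c_r)\in W_j$ with $r\ge1$. Read a word of colours from
left to right, keeping a pointer in the periodic sequence
$\sigma\sigma\sigma\cdots$. The pointer starts at the first term. A letter
equal to the term under the pointer is \emph{matched}, and the pointer then
advances one place; other letters have no effect. The $n$-th matched letter
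has \emph{phase} $l$, where $1\le l\le 2r$ and $l\equiv n\pmod{2r}$. So, for
$l\le r$, letters of phase $l$ or $r+l$ are equal to $c_l$.
\end{definition}

\begin{definition}\label{d:move}
Let $S\subseteq O$ be sparse and $c\in\prod_jC_j$. For $x\in S$ and
$m=(w_i,\Phi_i)_i\in M$, define $f_{S,c}(x,m)=(y,m')$ by modifying $m$ in the
three steps below. Let $j$ be the level of the move, let
$U=S\cap[x]_{j+1}$, and write $\Phi_j=(\varphi_\sigma)_{\sigma\in W_j}$. Let
$w=w_j$ if the move is continuing and $w=\emptyset$ if it is initial. The
\emph{colour word} of the move consists of the colours of the letters of $w$,
followed by $c(j)$.

\smallskip
\emph{Step 1.} Consider each $\sigma\in W_j$ of length $r\ge1$ for which the
last letter of the colour word is matched, say with phase $l$. Perform the
following operations in order.
\begin{enumerate}
\item[(a)] If $l=1$, let $\varepsilon_\sigma$ be the first coordinate of the
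root entry of $\varphi_\sigma$, and change that coordinate to $0$.
\item[(b)] Let $l'\in\{1,\dots,r\}$ be congruent to $l$ modulo $r$. For all
$(V_1,\dots,V_r)$ simultaneously, transfer the entry of $\varphi_\sigma$ at
$(V_1,\dots,V_r)$ to the place
$(V_1,\dots,V_{l'}\mathbin{\triangle}U,\dots,V_r)$.
\item[(c)] If $l=r$, replace $\varphi_\sigma(\theta)$ by
$\rho_\theta(\varphi_\sigma(\theta))$ for every $\theta$.
\end{enumerate}
Call $\sigma$ \emph{due} if $l=2r$. The empty sequence is always due. Put
$\varepsilon_\sigma=0$ for those $\sigma\in W_j$ to which (a) was not
applied.

\smallskip
\emph{Step 2.} \emph{Select} a longest due sequence $\sigma$, breaking ties
by a fixed ordering of $W_j$. Let $\xi$ be the current root entry of
$\varphi_\sigma$, and let $y$ be the point of $[x]_{j+1}$ with
$y\res(j+1)=z_U(\xi)$. Replace this root entry by $\iota_U(x\res(j+1))$ if
the move is continuing, and by $\iota'_U(x\res(j+1),w_j)$ if it is initial.

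\smallskip
\emph{Step 3.} Replace $w_j$ by the word $w$ followed by the letter
\[
\bigl(c(j),\ y\res(j-1),\ (\varepsilon_\sigma)_{\sigma\in W_j},\
(w_i)_{i<j},\ (\Phi_i)_{i<j-1}\bigr)\in E_j .
\]
Then replace $w_i$ by $\emptyset$ for $i<j$, and $\Phi_i$ by $0_i$ for
$i<j-1$.

\smallskip
Nothing else is changed. In particular $\Phi_{j-1}$ and all coordinates of
$m$ above $j$ are left alone.
\end{definition}

\begin{lemma}\label{l:inj}
The function $f_{S,c}$ is an injection of $S\times M$ into
$(O\setminus S)\times M$.
\end{lemma}

\begin{proof}
The point $y$ is outside $S$ by the choice of $z_U$. To recover $(x,m)$ from
$(y,m')$, note that $j$ is the least index with $w'_j\ne\emptyset$, that
$U=S\cap[y]_{j+1}$, and that the move is initial exactly when $w'_j$ has
length $1$. The word $w'_j$ gives $w$, the colour word, the bits
$\varepsilon_\sigma$ and the lower coordinates erased in Step~3. The colour
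word determines the selected sequence. Its root entry gives $x$ and, if the
move is initial, the old word $w_j$. The entry overwritten in Step~2 is
$z_U^{-1}(y\res(j+1))$. Finally, the colour word determines which operations
were performed in Step~1. Operations (b) and (c) are invertible, and (a) can
be undone using $\varepsilon_\sigma$.
\end{proof}

\begin{notation}
Let $\pi_{S,c}$ be the involution of $O\times M$ which interchanges $v$ and
$f_{S,c}(v)$ for each $v\in S\times M$ and fixes all other points.
\end{notation}

\section{A bound on the size of orbits}

Fix integers $k\ge1$ and $j_0\ge0$, a coset $O$, and pairs $(S_p,c_p)$ for
$p<k$, where $S_p\subseteq O$ is sparse and $c_p\in\prod_jC_j$. Assume that
\begin{equation}\label{e:sep}
\text{if $j\ge j_0$ and $c_p(j)=c_{p'}(j)$, then $S_p=S_{p'}$.}
\end{equation}
The lemmas of this section lead to Proposition~\ref{p:bound}, which bounds
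the orbits of the group generated by the involutions $\pi_{S_p,c_p}$.

\begin{notation}
Elements $(x,m)$ of $O\times M$ are called \emph{vertices}, and $x$ is the
\emph{position} of $(x,m)$. An \emph{arrow} is an ordered pair
$(v,f_{S_p,c_p}(v))$, with \emph{tail} $v$ and \emph{head} $f_{S_p,c_p}(v)$.
Its level $j$, its colour $c_p(j)$, and whether it is initial or continuing
can all be read from its head.

Let $D_j(v)$ be the connected component of $v$ in the undirected graph formed
by the arrows of level less than $j$. These arrows change only the first $j$
coordinates of the position and the coordinates of $m$ below $j$. Hence
\[
|D_j(v)|\le b_j,\qquad\text{where}\quad
b_j=|P_j|\prod_{i<j}|\Sigma_i||T_i| .
\]
The orbit of $v$ is the increasing union of the sets $D_j(v)$.
\end{notation}

\begin{lemma}\label{l:live}
If $j$ is live at $v$ and $w_j$ has length $t$ there, then $D_j(v)=D_t(v)$
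and $j$ is live throughout this set.
\end{lemma}

\begin{proof}
Arrows of level less than $t$ do not change $w_i$ for $i\ge t$. So $j$ is
live, with the same word, throughout $D_t(v)$. Let $t\le i<j$. A vertex of
$D_t(v)$ has $w_i=\emptyset$, so it is neither the head of an arrow of level
$i$ nor the tail of a continuing one. It is not the tail of an initial arrow
of level $i$ because $i$ is covered.
\end{proof}

\begin{lemma}\label{l:head}
If $j\ge\max(j_0,1)$ and $v$ is the head of an arrow of level $j$, then no
other arrow of level $j$ has its head in $D_{j-1}(v)$.
\end{lemma}

\begin{proof}
Let $v'\in D_{j-1}(v)$ be the head of an arrow of level $j$. The vertices $v$
and $v'$ can differ only in the first $j-1$ coordinates of the position and
in the coordinates of $m$ below $j-1$. The former are recorded in the last
letter of their common word $w_j$, and the latter were reset in Step~3. So
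$v=v'$, and the two arrows have the same colour. By \eqref{e:sep} they come
from the same set $S$. Moves of level $j$ depend only on $S$ and the colour
of level $j$, so the tails agree by Lemma~\ref{l:inj}.
\end{proof}

\begin{definition}
A \emph{path} of level $j$ is a sequence $e_1,\dots,e_n$ of arrows of level
$j$, not necessarily distinct, such that for each $s<n$ the tail of $e_{s+1}$
lies in $D_j(v_s)$, where $v_s$ is the head of $e_s$. It is a \emph{run} if
$e_2,\dots,e_n$ are continuing. Put $L_0=1$, $L_r=4rL_{r-1}+1$ and $L=k+L_k$.
\end{definition}

\begin{lemma}\label{l:run}
A run of level $j\ge j_0$ has at most $L$ arrows.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be a run. All of it takes place over one $(j+1)$-block.
By \eqref{e:sep}, each colour $\gamma$ occurring in the run determines a set
$S^\gamma$ among the $S_p$. The trace $U^\gamma$ of $S^\gamma$ on the block
is light, and ranks in the block can be computed from this trace. The
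coordinates $w_j$ and $\Phi_j$ are the same at the head of $e_s$ and the tail
of $e_{s+1}$. Hence the colour word of $e_{s+1}$ extends that of $e_s$ by one
letter, and $w_j$ has length at least $s$ at the head of $e_s$. An arrow will
be called matched for $\sigma$ if the last letter of its colour word is.

At most $k$ colours occur, so it suffices to prove the following.

\begin{claim}
For $r\le k$, any $L_r$ consecutive arrows among $e_k,\dots,e_n$ have more
than $r$ colours.
\end{claim}

This is trivial for $r=0$. Let $r\ge1$, assume the claim for $r-1$, and
suppose that a window of $L_r$ consecutive arrows has a set $C$ of at most
$r$ colours. Divide the window, apart from its last arrow, into $4r$
\emph{segments} of length $L_{r-1}$. By the induction hypothesis $|C|=r$ and
every colour of $C$ occurs in every segment. Consequently, if the pointer of
a sequence rests on a colour of $C$ when a segment begins, then that segment
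contains an arrow matched for the sequence.

In particular, an enumeration of $C$ has a match in each of the last $2r$
segments. It is therefore due at some arrow $e_s$ in these segments. Let
$\sigma$ be the sequence selected at $e_s$. Then $|\sigma|\ge r$, and $e_s$
is matched for $\sigma$. If the pointer of $\sigma$ had rested on a colour
outside $C$ earlier in the window, it would still be there, and $e_s$ would
not be matched. So each of the first $2r$ segments contains a match for
$\sigma$.

It follows that $\sigma\sigma\sigma\cdots$ has $2r$ consecutive terms in $C$.
Two of them are equal. Since the terms of $\sigma$ are distinct, a whole
period lies in $C$. Thus $\sigma=(\gamma_1,\dots,\gamma_r)$ is an enumeration
of $C$. Moreover, the last $2r$ arrows matched for $\sigma$, up to and
including $e_s$, all belong to the window. They have phases $1,\dots,2r$.

Follow the root entry of $\varphi_\sigma$ through these arrows. Unmatched
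arrows do not alter this table, and Step~2 does not alter it before phase
$2r$. At phase $1$ the first coordinate of the entry is set to $0$. The
transfers at phases $1,\dots,r$ carry the entry to the place
$\theta=(U^{\gamma_1},\dots,U^{\gamma_r})$, where $\rho_\theta$ is applied to
it. The transfers at phases $r+1,\dots,2r$ carry it back to the root. Since
$e_s$ has colour $\gamma_r$, Lemma~\ref{l:room} shows that the position $y$
of the head of $e_s$ satisfies
\begin{equation}\label{e:low}
\rk_{S^\gamma}(y)<r\qquad\text{for every }\gamma\in C .
\end{equation}

The arrow $e_{s+1}$ is still in the window, so its colour $\gamma$ belongs to
$C$. Let $x$ be the position of its tail and let $t$ be the length of $w_j$
there. Then $t\ge s\ge k\ge r$. As $e_{s+1}$ is continuing,
$\rk_{S^\gamma}(x)\ge t$, and Lemma~\ref{l:live} gives $y\in[x]_t$. By
\eqref{e:rank}, $\rk_{S^\gamma}(y)\ge t\ge r$. This contradicts
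\eqref{e:low}.
\end{proof}

For the rest of the section let $j_1=\max(j_0,L+1)$.

\begin{corollary}\label{c:path}
Let $j\ge j_1$. A path of level $j$ which begins with an initial arrow is a
run, and at the head of its $s$-th arrow $j$ is live and $w_j$ has length
$s$. Every path of level $j$ has at most $2L$ arrows.
\end{corollary}

\begin{proof}
At the head of an initial arrow $w_j$ has length $1$. Suppose that $w_j$ has
length $s\le L$ at the head of $e_s$. Since $s<j$ and the lower words have
been emptied, $j$ is live there. By Lemma~\ref{l:live} the next arrow, if
there is one, is continuing, and at its head $w_j$ has length $s+1$. By
Lemma~\ref{l:run} the path ends after at most $L$ arrows. For the last
assertion, cut an arbitrary path just before its first initial arrow, if it
has one. Both parts are runs.
\end{proof}

\begin{lemma}\label{l:growth}
Let $j\ge j_1$ and suppose that $w_j=\emptyset$ at $v=(x,m)$. Put
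$Q=(1+kb_L)^L$.
\begin{enumerate}
\item Every vertex of $D_{j+1}(v)\setminus D_j(v)$ has $w_j\neq\emptyset$.
\item $|D_{j+1}(v)|\le Q\,|D_j(v)|$.
\item $D_{j+1}(v)=D_j(v)$ unless $\rk_{S_p}(x)=j$ for some $p<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w_j=\emptyset$ throughout $D_j(v)$, no arrow of level $j$ has its head
in this set, and those with their tail in it are initial. Consider a path of
level $j$ starting in $D_j(v)$, with $s$ arrows and final head $u$. By
Corollary~\ref{c:path} and Lemmas~\ref{l:live} and~\ref{l:run}, $s\le L$ and
$D_j(u)=D_s(u)=D_{j-1}(u)$. So $D_j(u)$ has at most $b_L$ elements and, by
Lemma~\ref{l:head}, the last arrow of the path is the only arrow of level $j$
entering it.

The union of $D_j(v)$ and all these sets $D_j(u)$ is therefore closed under
arrows of level at most $j$, taken in either direction. Hence it is
$D_{j+1}(v)$, and (1) follows. Each vertex is the tail of at most $k$ arrows,
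so the sets reached by paths with $s$ arrows have at most $(kb_L)^s|D_j(v)|$
vertices altogether. This gives (2). Finally, the tail of an initial arrow of
level $j$ has rank $j$ for some $S_p$, so (3) follows from \eqref{e:rank}.
\end{proof}

\begin{corollary}\label{c:cell}
Let $j>j_1$ and let $v$ be the head of an arrow of level $j$. Then this is
the only arrow of level $j$ with head in $D_j(v)$, and $|D_j(v)|\le R$, where
$R=Q^kb_{j_1}$.
\end{corollary}

\begin{proof}
At $v$ all the words $w_i$ with $i<j$ are empty, so Lemma~\ref{l:growth}
applies at each level $i$ with $j_1\le i<j$. At most $k$ of these levels are
ranks of the position of $v$, which gives the bound. The head of any arrow of
level $j$ has $w_{j-1}=\emptyset$. So if it lies in $D_j(v)$, then it lies in
$D_{j-1}(v)$ by Lemma~\ref{l:growth}(1), and Lemma~\ref{l:head} applies.
\end{proof}

\begin{proposition}\label{p:bound}
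For all $k$ and $j_0$ there is an integer $\Theta(k,j_0)$, depending
otherwise only on the sequence $(C_j)$, with the following property. For any
coset $O$ and any family of at most $k$ pairs $(S_p,c_p)$ as above which
satisfies \eqref{e:sep}, every orbit of the group generated by the
$\pi_{S_p,c_p}$ has at most $\Theta(k,j_0)$ elements.
\end{proposition}

\begin{proof}
Proceed by induction on $k$, starting from $\Theta(0,j_0)=1$. With $L$, $j_1$
and $R$ defined from $k$ and $j_0$ as above, let
\[
\Theta(k,j_0)=\max\bigl(b_{j_1+1},\ \Theta(k-1,j_0)(1+kR)^{2L}\bigr).
\]
It suffices to show that $|D_j(v)|\le\Theta(k,j_0)$ for all $j$ and $v$. This
is clear for $j\le j_1+1$. So it remains to bound $|D_{j+1}(v)|$ when $j>j_1$
and $D_{j+1}(v)\ne D_j(v)$.

Form the directed multigraph whose nodes are the sets $D_j(u)$ contained in
$D_{j+1}(v)$ and whose edges are the arrows of level $j$. It is finite and
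connected. By Corollary~\ref{c:cell} at most one edge enters each node, and
by Corollary~\ref{c:path} directed walks have length at most $2L$. It is
therefore a tree of height at most $2L$, directed away from a root $K$. Every
node other than $K$ has at most $R$ elements, so
\[
|D_{j+1}(v)|\le |K|\,(1+kR)^{2L}.
\]

Some arrow of level $j$ has its tail $u=(x,m)$ in $K$. Say it comes from the
pair $(S_p,c_p)$. If it is initial, then by \eqref{e:rank} all positions in
$K$ have $S_p$-rank $j$. If it is continuing and $w_j$ has length $t$ at $u$,
then $K=D_t(u)$ and $t\le\rk_{S_p}(x)\le j$. In this case, by \eqref{e:rank}
and Lemma~\ref{l:live}, the $S_p$-rank is covered by $j$ at every vertex of
$K$. Either way, the pair $(S_p,c_p)$ contributes no arrow of level less than
$j$ to $K$. So $K$ is contained in an orbit of the group generated by the
other involutions, and $|K|\le\Theta(k-1,j_0)$.
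\end{proof}

\section{A locally finite group can have a unique invariant mean}

The involutions of Section~2 will first be turned into transformations of a
probability space.

\begin{definition}\label{d:g}
Let $(X,\mu)$ be a probability space, and let $A$, $\Omega$, $M$ and $q_0$ be
obtained from a sequence $(C_j)$ by Definition~\ref{d:data}. Put
$Y=X^A\times\Omega\times M$, and for $Z\subseteq X$ let
$\widehat Z=\{(\eta,x,m)\in Y:\eta(0)\in Z\}$.

Let $B\subseteq X$ be measurable with $\mu(B)\le q_0$, and let
$c\in\prod_jC_j$. Given $(\eta,x,m)\in Y$, put
\[
S=\{x+a: a\in A\text{ and }\eta(a)\in B\}\subseteq x+A .
\]
If $S$ is sparse and $\pi_{S,c}(x,m)=(x+a,m')$, define
\[
g_{B,c}(\eta,x,m)=(\eta(a+\cdot),\,x+a,\,m').
\]
If $S$ is not sparse, let $g_{B,c}$ fix $(\eta,x,m)$.
\end{definition}

\begin{lemma}\label{l:g}
The map $g_{B,c}$ is a transformation of $Y$ and an involution. Moreover:
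\begin{enumerate}
\item $g_{B,c}\widehat B\cap\widehat B$ is null.
\item If $Z\supseteq B$ is measurable, $\mu(B)>0$ and $\mu(Z)<1$, then
$g_{B,c}\widehat B\setminus\widehat Z$ has positive measure.
\item Suppose that $(B_p,c_p)$ are at most $k$ such pairs, and that
$B_p=B_{p'}$ whenever $c_p(j)=c_{p'}(j)$ for some $j\ge j_0$. Then the orbits
of the group generated by the $g_{B_p,c_p}$ have at most $\Theta(k,j_0)$
elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $Y$ is partitioned into the classes
\[
\{(\eta(a+\cdot),x+a,m):a\in A,\ m\in M\},
\]
and the last two coordinates identify such a class with $(x+A)\times M$. The
set $S$ is the same for all points of a class, and $g_{B,c}$ acts on the
class either as $\pi_{S,c}$ or trivially. So $g_{B,c}$ is an involution, and
(3) follows from Proposition~\ref{p:bound}.

Sparseness of $S$ and the level of a move are measurable functions of
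$(\eta,x,m)$. A move of a given level is determined by finitely many
coordinates of $x$ and $m$ and finitely many of the events $\eta(a)\in B$. So
the part of $\widehat B$ where $S$ is sparse has a countable measurable
partition such that, on each piece, $g_{B,c}$ agrees with a map
\[
(\eta,x,m)\mapsto(\eta(a+\cdot),x+a,\psi(m)).
\]
Here $a\in A$ is fixed, and $\psi$ acts by a fixed permutation on a finite
initial subproduct of $M$. Each such map is a transformation of $Y$. On the
images of the pieces $g_{B,c}$ agrees with the inverse maps, and elsewhere it
is the identity. Hence $g_{B,c}$ is a transformation.

By Lemma~\ref{l:random} the set $S$ is almost surely sparse. If it is sparse
and $\eta(0)\in B$, then $\eta(a)\notin B$ by Lemma~\ref{l:inj}, where $a$ is
as in Definition~\ref{d:g}. This proves (1). The element $a$ is determined by
$x$, $m$ and $S$. Conditional on these, $\eta(a)$ is distributed according to
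the normalized restriction of $\mu$ to $X\setminus B$, which proves (2).
\end{proof}

In the construction below, the transformations obtained at earlier stages act
coordinatewise on $X^A$. Conjugation by such a transformation $h$ replaces a
set $B$ with $h^{-1}B$. For Lemma~\ref{l:g}(3) to apply, conjugation must
change the colours as well. The next definition provides the uniformity
needed to arrange this without losing local finiteness at limit stages.

\begin{definition}
A set $F\subseteq\omega_1\times 2^\omega$ is \emph{$d$-separated} if the map
$(\beta,s)\mapsto(\beta,s\res d)$ is injective on $F$. A $d$-separated set is
$d'$-separated for every $d'\ge d$, and every finite set is $d$-separated for
some $d$. If $J\subseteq\omega_1$ is finite, then a $d$-separated subset of
$J\times2^\omega$ has at most $|J|2^d$ elements.
\end{definition}

\begin{lemma}\label{l:tower}
Let $\aleph_1\le\kappa\le2^{\aleph_0}$, and for $\alpha\le\omega_1$ let
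$X_\alpha=\{0,1\}^{\kappa\times(1+\alpha)}$. Identify subsets of $X_\alpha$
with their inverse images in $X_{\omega_1}$. There are a locally finite group
$G$ of transformations of $X_{\omega_1}$ and reals $\delta_\alpha>0$, for
$\alpha<\omega_1$, with the following property. For every measurable
$B\subseteq X_\alpha$ with $0<\mu(B)\le\delta_\alpha$ there is $g\in G$ such
that
\begin{enumerate}
\item $gB\cap B$ is null;
\item $\mu(gB\setminus Z)>0$ whenever $Z$ is measurable,
$B\subseteq Z\subseteq X_\alpha$ and $\mu(Z)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct by induction on $\alpha\le\omega_1$ transformations $g^\alpha_i$ of
$X_\alpha$ for $i\in\alpha\times2^\omega$, and integers $n(J,d)$ for finite
$J\subseteq\alpha$ and $d\in\omega$. The integer $n(J,d)$ is never changed
once it has been chosen, and $n(\emptyset,d)=1$. The induction hypotheses are:
\begin{enumerate}
\item[(i)] if $\beta<\alpha$ and $i\in\beta\times2^\omega$, then the
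projection of $X_\alpha$ onto $X_\beta$ intertwines $g_i^\alpha$ and
$g_i^\beta$;
\item[(ii)] if $J\subseteq\alpha$ is finite and $F\subseteq J\times2^\omega$
is $d$-separated, then $\langle g_i^\alpha:i\in F\rangle\in\V_{n(J,d)}$.
\end{enumerate}

There is nothing to do for $\alpha=0$. If $\alpha$ is a limit, then (i)
determines $g_i^\alpha$. It is a transformation because the sets coming from
earlier stages form an algebra generating the $\sigma$-algebra of $X_\alpha$.
A word in finitely many of the $g_i^\alpha$ is the identity if it is the
identity at all sufficiently late earlier stages. So laws are preserved and
(ii) holds.

Suppose that the construction has reached $\alpha<\omega_1$, and write $g_i$
for $g_i^\alpha$. Choose finite sets $J_0\subseteq J_1\subseteq\cdots$ with
union $\alpha$. Let $\mathcal T_j$ be the set of all functions $\tau$ which
assign to each $(\beta,u)\in J_j\times\{0,1\}^j$ a pair $(\beta,s)$ with
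$s\in2^\omega$ and $s\res j=u$. For $i=(\beta,s)\in\alpha\times2^\omega$ put
\[
\gamma_{i,j}=\bigl(g_{\tau(\beta,\,s\res j)}\bigr)_{\tau\in\mathcal T_j}
\in\Sym(X_\alpha)^{\mathcal T_j}
\]
if $\beta\in J_j$, and let $\gamma_{i,j}$ be the identity otherwise. Let
$\Lambda_j$ be the group generated by the $\gamma_{i,j}$. For fixed $j$ there
are only finitely many distinct $\gamma_{i,j}$. The range of each $\tau$ is
$j$-separated, so $\Lambda_j\in\V_{n(J_j,j)}$. Hence $\Lambda_j$ is finite.

Apply Definition~\ref{d:g} to $X_\alpha$ and the colour sets
$C_j=\{0,1\}^j\times\Lambda_j$, obtaining a space $Y$, and let
$\delta_\alpha$ be the resulting number $q_0$. Put $\Lambda=\prod_j\Lambda_j$.
The space $\Omega\times M\times\Lambda$ is a nonatomic standard Borel
probability space, so it is isomorphic to $\{0,1\}^\omega$ by a measure
preserving Borel bijection \cite[17.41]{Ke}. Therefore $X_{\alpha+1}$ can be
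identified with
\[
Y\times\Lambda=X_\alpha^A\times\Omega\times M\times\Lambda
\]
in such a way that the projection onto $X_\alpha$ becomes
$(\eta,x,m,\lambda)\mapsto\eta(0)$.

The space $X_\alpha$ has $\kappa^{\aleph_0}=2^{\aleph_0}$ measurable sets.
List those of measure at most $\delta_\alpha$ as $\{B_s:s\in2^\omega\}$. For
$s\in2^\omega$ and $\lambda\in\Lambda$ define $c_{s,\lambda}\in\prod_jC_j$ by
$c_{s,\lambda}(j)=(s\res j,\lambda_j)$. Now put
\begin{align*}
g_i^{\alpha+1}(\eta,x,m,\lambda)
 &=\bigl(g_i\circ\eta,\,x,\,m,\,(\gamma_{i,j}\lambda_j)_j\bigr)
 &&(i\in\alpha\times2^\omega),\\
g_{(\alpha,s)}^{\alpha+1}(\eta,x,m,\lambda)
 &=\bigl(g_{B_s,c_{s,\lambda}}(\eta,x,m),\,\lambda\bigr)
 &&(s\in2^\omega).
\end{align*}
The maps in the first line are transformations and satisfy (i). Those in the
second are measurable, since a move of level $j$ depends on $\lambda$ only
through $\lambda_j$. They are transformations by Lemma~\ref{l:g} and Fubini's
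theorem. The next two claims establish (ii).

\begin{claim}\label{cl:old}
If $J\subseteq\alpha$ is finite and $F\subseteq J\times2^\omega$ is
$d$-separated, then $\langle g_i^{\alpha+1}:i\in F\rangle\in\V_{n(J,d)}$.
\end{claim}

This group embeds in
$\langle g_i:i\in F\rangle\times\prod_j\langle\gamma_{i,j}:i\in F\rangle$. In
turn, $\langle\gamma_{i,j}:i\in F\rangle$ embeds in the product, over
$\tau\in\mathcal T_j$, of the groups $\langle g_i:i\in F_\tau\rangle$, where
\[
F_\tau=\{\tau(\beta,s\res j):(\beta,s)\in F\text{ and }\beta\in J_j\}
\subseteq J\times2^\omega .
\]
If $j\le d$, then $F_\tau$ is $d$-separated because it is $j$-separated. If
$j>d$, then it is $d$-separated because $F$ is and the first $d$ digits have
not been altered. The claim now follows from (ii) at stage $\alpha$.

\begin{claim}\label{cl:new}
For every finite $J\subseteq\alpha$ and every $d$ there is an integer $n$
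such that, whenever $F\subseteq(J\cup\{\alpha\})\times2^\omega$ is
$d$-separated, all orbits of $\langle g_i^{\alpha+1}:i\in F\rangle$ have at
most $n$ elements.
\end{claim}

Let $F_0=F\cap(J\times2^\omega)$ and
$H=\langle g_i^{\alpha+1}:i\in F_0\rangle$. By Claim~\ref{cl:old} and
Notation~\ref{n:var}, $|H|\le n_0$ for some $n_0$ depending only on $J$ and
$d$. Each $h\in H$ has the form
\[
h(\eta,x,m,\lambda)=\bigl(\bar h\circ\eta,\,x,\,m,\,(h_j\lambda_j)_j\bigr),
\]
where $\bar h$ is a transformation of $X_\alpha$ and $h_j\in\Lambda_j$.
Choose $j_0\ge d$ with $J\subseteq J_{j_0}$. If $j\ge j_0$, then some
$\tau\in\mathcal T_j$ has $F_0$ contained in its range. The $\tau$-coordinate
of $\gamma_{i,j}$ is then $g_i$ for every $i\in F_0$, so the
$\tau$-coordinate of $h_j$ is $\bar h$ for every $h\in H$. Thus $h_j$
determines $\bar h$.

Let $N$ be the group generated by the conjugates
$h^{-1}g^{\alpha+1}_{(\alpha,s)}h$ with $h\in H$ and $(\alpha,s)\in F$. There
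are at most $2^dn_0$ of them. Each preserves $Y\times\{\lambda\}$ and acts on
it as $g_{B,c}$, where
\[
B=\bar h^{-1}B_s\qquad\text{and}\qquad c(j)=(s\res j,\,h_j\lambda_j).
\]
Suppose that $(s,h)$ and $(s',h')$ give the same colour at some level
$j\ge j_0$. Then $s=s'$ because $F$ is $d$-separated. Also $h_j=h'_j$, so
$\bar h=\bar h'$. Hence they give the same set $B$. By Lemma~\ref{l:g}(3),
the orbits of $N$ have at most $\Theta(2^dn_0,j_0)$ elements. Since $H$
normalizes $N$, the group in the claim is $HN$, and
$n=n_0\Theta(2^dn_0,j_0)$ is as required.

Let $n(J\cup\{\alpha\},d)$ be the integer provided by Claim~\ref{cl:new}.
This completes the induction.

Let $G$ be generated by all the $g_i^{\omega_1}$. Any finite set of indices
is a $d$-separated subset of $J\times2^\omega$ for some $d$ and some finite
$J$, so $G$ is locally finite by (ii). A set $B$ as in the statement is one
of the sets $B_s$ listed at stage $\alpha$. By parts (1) and (2) of
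Lemma~\ref{l:g} and by (i), $g=g^{\omega_1}_{(\alpha,s)}$ has the required
properties.
\end{proof}

\begin{theorem}\label{t:main}
If $\aleph_1\le\kappa\le2^{\aleph_0}$, then there is a locally finite group
$G$ of transformations of $\{0,1\}^\kappa$ such that the integral is the only
$G$-invariant mean on $L^\infty(\{0,1\}^\kappa)$.
\end{theorem}

\begin{proof}
Let $G$ be the group of Lemma~\ref{l:tower}. Since
$|\kappa\times\omega_1|=\kappa$, the space $X_{\omega_1}$ is a copy of
$\{0,1\}^\kappa$. A measurable set depends on countably many coordinates, so
any countably many measurable sets come from a single $X_\alpha$ with
$\alpha<\omega_1$.

The group $G$ is ergodic. Indeed, if $Z\subseteq X_\alpha$ and $0<\mu(Z)<1$,
choose a measurable $B\subseteq Z$ in $X_\alpha$ with
$0<\mu(B)\le\delta_\alpha$. Lemma~\ref{l:tower}(2) gives $g\in G$ with
$\mu(gZ\setminus Z)>0$.

Let $\nu$ be an invariant mean and put
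\[
\Delta=\lim_{\epsilon\to0}\ \sup\{\nu(B):0<\mu(B)<\epsilon\}.
\]
Choose sets $B_n$ of positive measure with $\mu(B_n)\to0$ and
$\nu(B_n)\to\Delta$. They all come from one $X_\alpha$, and
$\mu(B_n)\le\delta_\alpha$ for large $n$. For these $n$ there is $g_n\in G$
such that $g_nB_n\cap B_n$ is null. Then $\mu(B_n\cup g_nB_n)\to0$, while
\[
\nu(B_n\cup g_nB_n)=2\nu(B_n)\to2\Delta .
\]
Hence $2\Delta\le\Delta$, and $\Delta=0$. It follows that $\nu$ is countably
additive and absolutely continuous with respect to $\mu$. Its density is
$G$-invariant, and therefore constant by ergodicity. So $\nu=\mu$.
\end{proof}

\begin{corollary}\label{c:avg}
Let $G$ be as in Theorem~\ref{t:main}. For every
$f\in L^\infty(\{0,1\}^\kappa)$ and every $\epsilon>0$ there is a finite
subgroup $H$ of $G$ such that
\[
\Bigl\|\frac1{|H|}\sum_{h\in H}f\circ h-\int f\,d\mu\Bigr\|_\infty<\epsilon .
\]
\end{corollary}

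\begin{proof}
Write $\mathsf A_H$ for the operator of averaging over $H$. If the assertion
fails, then for each finite subgroup $H$ there is a character $\chi_H$ of
$L^\infty$ with $|\chi_H(\mathsf A_Hf)-\int f\,d\mu|\ge\epsilon$. The finite
subgroups are directed by inclusion and their union is $G$. So any weak$^*$
cluster point of the means $\chi_H\circ\mathsf A_H$ is an invariant mean
different from the integral.
\end{proof}

\begin{corollary}
There is a minimal and uniquely ergodic action of a locally finite group on
an infinite, extremally disconnected, compact Hausdorff space.
\end{corollary}

\begin{proof}
Let $G$ act on the Stone space of the measure algebra of
$\{0,1\}^{\omega_1}$. The Radon probability measures on this space are the
means on $L^\infty$, so exactly one of them is invariant. Applying
Corollary~\ref{c:avg} to characteristic functions shows that finitely many
translates of any nonempty clopen set cover the space. Hence every orbit is
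dense.
\end{proof}

\section{Questions}

The sets moved at one stage of Lemma~\ref{l:tower} do not depend on the
coordinates introduced at that stage, and Section~3 relies on this. The
construction catches up with all measurable sets only after uncountably many
stages.

\begin{question}
Is there, in ZFC, an amenable group of transformations of the unit interval
whose only invariant mean is the Lebesgue integral? Is there one in the Cohen
model?
\end{question}

The hypothesis $\kappa\le2^{\aleph_0}$ is used only to give different sets
eventually different sequences of colours.

\begin{question}
Does Theorem~\ref{t:main} hold for every uncountable $\kappa$?
\end{question}

The involutions of Definition~\ref{d:g} do nothing on the null set where $S$
fails to be sparse. For this reason the proof says nothing about finitely
additive measures which are positive on some null set.

\begin{question}
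Is there, in ZFC, a locally finite group of transformations of
$\{0,1\}^{\omega_1}$ for which the product measure is the only invariant,
finitely additive probability measure on the product $\sigma$-algebra?
\end{question}

\begin{thebibliography}{99}

\bibitem{Be} C. H. Bennett, \emph{Logical reversibility of computation}, IBM
J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem{dJR} A. del Junco and J. Rosenblatt, \emph{Counterexamples in
ergodic theory and number theory}, Math. Ann. \textbf{245} (1979), 185--197.

\bibitem{Dr} V. G. Drinfeld, \emph{Finitely additive measures on $S^2$ and
$S^3$, invariant with respect to rotations}, Funct. Anal. Appl. \textbf{18}
(1984), 245--246.

\bibitem{Fo} M. Foreman, \emph{Amenable groups and invariant means}, J.
Funct. Anal. \textbf{126} (1994), 7--25.

\bibitem{Ga} P. G\'acs, \emph{Reliable computation with cellular automata},
J. Comput. System Sci. \textbf{32} (1986), 15--78.

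\bibitem{Gr} E. Granirer, \emph{Criteria for compactness and for discreteness
of locally compact amenable groups}, Proc. Amer. Math. Soc. \textbf{40}
(1973), 615--624.

\bibitem{KS} D. Kalajdzievski and J. Stepr\=ans, \emph{Uniqueness of means in
the Cohen model}, Comment. Math. Univ. Carolin. \textbf{60} (2019), 49--60.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate
Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{Kr} S. Krasa, \emph{The action of a solvable group on an infinite
set never has a unique invariant mean}, Trans. Amer. Math. Soc. \textbf{305}
(1988), 369--376.

\bibitem{Ma} G. A. Margulis, \emph{Some remarks on invariant means}, Monatsh.
Math. \textbf{90} (1980), 233--235.

\bibitem{Ro} J. Rosenblatt, \emph{Uniqueness of invariant means for
measure-preserving transformations}, Trans. Amer. Math. Soc. \textbf{265}
(1981), 623--636.

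\bibitem{RT} J. Rosenblatt and M. Talagrand, \emph{Different types of
invariant means}, J. London Math. Soc. (2) \textbf{24} (1981), 525--532.

\bibitem{Ru} W. Rudin, \emph{Invariant means on $L^\infty$}, Studia Math.
\textbf{44} (1972), 219--227.

\bibitem{Su} D. Sullivan, \emph{For $n>3$ there is only one finitely additive
rotationally invariant measure on the $n$-sphere defined on all Lebesgue
measurable subsets}, Bull. Amer. Math. Soc. (N.S.) \textbf{4} (1981),
121--123.

\bibitem{Ya} Z. Yang, \emph{Action of amenable groups and uniqueness of
invariant means}, J. Funct. Anal. \textbf{97} (1991), 50--63.

\end{thebibliography}

\end{document}
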